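\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B$'$}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmEp}{Theorem E$'$}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{defi*}{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}

\title{Developing maps for Markovian families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iakovoglou proved that a pseudo-Anosov flow on a closed orientable
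3-manifold, transitive or not, is determined up to Dehn-Goodman-Fried
surgeries by the geometric type of a Markovian family, and up to orbital
equivalence by its geometric type with cycles. We give a short proof of both
theorems, and of their versions for strong Markovian actions on the plane.
Given two families with the same geometric type, we show that:
\begin{itemize}
\item away from the boundary periodic points, the rectangles of the first
family define an atlas modelled on the second plane;
\item the developing map of this atlas conjugates the actions on the
universal covers of the two punctured planes;
\item if the cycles also agree, this conjugacy descends to the planes.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
The orbits of a pseudo-Anosov flow on a closed 3-manifold $M$, lifted to the
universal cover, form a plane $\cP$ with two transverse singular foliations
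and an action of $\pi_1(M)$. By a theorem of Barbot \cite{Ba}, this action
determines the flow. Two ways of extracting a smaller invariant from it have
been followed:
\begin{enumerate}
\item One can record the elements that have fixed points.
Barthelm\'e, Frankel and Mann \cite{BFM} show that they determine most
transitive flows.
\item One can record the combinatorics of a Markov partition in a finite
object, the \emph{geometric type}. This goes back to the work of Bonatti and
Langevin \cite{BL} on surfaces (see also \cite{Cr}). Iakovoglou carried it out
for transitive Anosov flows in \cite{Ia1} and for all pseudo-Anosov flows in
\cite{Ia2}.
\end{enumerate}
Later papers study the actions that preserve such a partition \cite{Ia4} and
ask which actions come from flows \cite{BI,MT}. To our knowledge, the only
proof of the classification for general Markovian families remains that of
\cite{Ia1,Ia2}. We give a much shorter one.

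\subsection{Geometric types and developing maps}

\begin{defi*}[Informal]
A \emph{Markovian family} is an invariant covering of $\cP$ by rectangles,
finite in number up to the action, in which overlapping rectangles cross
each other completely. Its \emph{geometric type} records how each rectangle is
crossed by its immediate neighbours. A periodic point that is interior to no
rectangle is a \emph{boundary periodic point}, and a \emph{cycle} is a closed
chain of rectangles going once around such a point.
\end{defi*}

See Definitions \ref{d.family}, \ref{d.type}, \ref{d.boundary} and
\ref{d.cycle}. The main results of \cite{Ia2} are the following. We keep the
letters used there.

\begin{thmB}
For $i=1,2$, let $\Phi_i$ be a pseudo-Anosov flow on a closed orientable
3-manifold $M_i$, let $\cR_i$ be a Markovian family of $\Phi_i$, and let
$\Gamma_i^M\subset M_i$ be its set of boundary periodic orbits. Suppose that
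$\cR_1$ and $\cR_2$ have equivalent geometric types. Then $M_1-\Gamma_1^M$ is
homeomorphic to $M_2-\Gamma_2^M$, and Dehn-Goodman-Fried surgeries along
$\Gamma_2^M$ turn $\Phi_2$ into a flow orbitally equivalent to $\Phi_1$.
\end{thmB}

\begin{thmE}
If $\cR_1$ and $\cR_2$ have equivalent geometric types with cycles, then
$\Phi_1$ and $\Phi_2$ are orbitally equivalent.
\end{thmE}

As in \cite{Ia2}, both follow from statements about strong Markovian actions,
Theorems B$'$ and E$'$ in Sections \ref{s.B} and \ref{s.E}.

The main difficulty is to show that a chain of rectangles which closes up in
the universal cover of one punctured plane also closes up in the other. In
\cite[\S\S8--9]{Ia2} this is done through a homotopy theory for such chains,
with an induction on polygonal curves and a long analysis of cases. We replace
that theory by a local observation. Two rectangles of the same type are
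related by a canonical homeomorphism, which we use as a chart. Continue a
chart around a non-periodic point. It comes back multiplied by an element of
the second group, and this element fixes the image of the point. The image is
not periodic either, so \emph{the element is trivial}
(Proposition \ref{p.local}). The usual developing map then gives the
conjugacy. The computation of surgery coefficients in \cite[\S7]{Ia2} is also
avoided: we perform the surgeries along the images of the meridians.

Much of the framework is borrowed. The definitions, the lemmas of Sections
\ref{s.families} and \ref{s.boundary} and the reduction to Barbot's theorem
come from \cite{Ia1,Ia2}. So does the use of nested rectangles to match points,
which is classical for Markov partitions. Developing maps are due to Ehresmann
(see \cite[\S3.4]{Th}). We prove everything that we need from \cite{Ia2}. The
only results quoted are the basic properties (F1)--(F3) of pseudo-Anosov flows
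and the surgery theorem, Theorem \ref{t.surgery}.

\section{Preliminaries}

\subsection{Markovian families}
Let $\cP$ be an oriented plane with two transverse foliations, called stable
and unstable, whose singularities have at least three prongs. Let $G$ be a
group of homeomorphisms preserving the orientation and each foliation. A point
is \emph{periodic} if its stabilizer is non-trivial. We always assume:
\begin{itemize}
\item[(H1)] the stabilizer of a periodic point is infinite cyclic;
\item[(H2)] no leaf contains two periodic points.
\end{itemize}
These are among the axioms of a Markovian action in \cite{Ia2}, and we will
not need the others. By (H2), an element that fixes a segment of a leaf
pointwise is trivial.

A \emph{quadrant} at $x$ is the germ at $x$ of one of the closed sectors cut
out by the two leaves through $x$. A \emph{rectangle} is an embedded copy of
$[0,1]^2$, with no singularity in its interior, whose horizontal segments are
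stable and whose vertical segments are unstable. Near each of its points, a
rectangle is a union of quadrants. A \emph{vertical strip} of it is a proper
subrectangle of the form $[a,b]\times[0,1]$ with $a<b$, and \emph{horizontal
strips} are defined likewise. Two rectangles \emph{overlap} if their interiors
meet. We write $R\prec S$ if $R\cap S$ is a horizontal strip of $R$ and a
vertical strip of $S$. Thus $R$ is taller and thinner than $S$.

\begin{defi}\label{d.family}
A \emph{Markovian family} is a $G$-invariant set $\cR$ of rectangles such
that:
\begin{itemize}
\item[(M1)] $\cR$ consists of finitely many orbits;
\item[(M2)] if $R\neq S$ in $\cR$ overlap, then $R\prec S$ or $S\prec R$;
\item[(M3)] every compact set is covered by finitely many elements of $\cR$.
\end{itemize}
Let $\cR(Q)$ be the set of elements of $\cR$ containing the quadrant $Q$. The
family, and the action, are \emph{strong} if moreover:
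\begin{itemize}
\item[(S1)] for every $R\in\cR(Q)$ there are $S,T\in\cR(Q)$ with
$S\prec R\prec T$;
\item[(S2)] the intersection of a sequence $R_0\succ R_1\succ\cdots$ in $\cR$
is an unstable leaf of $R_0$, and that of a sequence
$R_0\prec R_1\prec\cdots$ is a stable leaf of $R_0$.
\end{itemize}
\end{defi}

Once a family is fixed, ``rectangle'' means an element of the family. A
\emph{conjugacy} between two actions is a homeomorphism $h$ that sends stable
leaves to stable leaves and unstable leaves to unstable leaves, and satisfies
$hG_1h^{-1}=G_2$.

\subsection{The orbit space of a pseudo-Anosov flow}
Manifolds are connected. Pseudo-Anosov flows are taken in the topological
sense, without 1-prongs; this includes the smooth ones. Let $\Phi$ be such a
flow on a closed orientable 3-manifold $M$. Let $\wt\Phi$ be its lift to the
universal cover $\wt M$, let $\cP$ be the space of orbits of $\wt\Phi$, and put
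$G=\pi_1(M)$. For $z\in\wt M$ and $y\in\cP$, let $d(z,y)$ be the distance from
$z$ to the orbit $y$ in a metric lifted from $M$. The following facts are
classical. See \cite{Ba,FM} and \cite[Chapter 1]{BM}, and for the uniformity
in (F3) see \cite[Theorem 1.5]{IM} and \cite[Lemma 2.7]{Ok}.
\begin{itemize}
\item[(F1)] $\cP$ is a bifoliated plane as above, $G$ preserves its
orientation and its foliations, and $\wt\Phi$ makes $\wt M\to\cP$ a trivial
principal $\RR$-bundle.
\item[(F2)] Periodic points exist, they are the lifts of the periodic orbits,
and (H1) and (H2) hold. An element fixing $x\in\cP$ expands the stable leaf of
$x$ exactly when it pushes the orbit $x$ forward.
\item[(F3)] If $y$ is on the stable leaf of the orbit of $z$, then
$d(\wt\Phi^t(z),y)\to0$ as $t\to+\infty$. For some $\delta>0$, this
convergence is uniform over all such pairs with $d(z,y)<\delta$. The same
holds for unstable leaves as $t\to-\infty$.
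\end{itemize}

For completeness we prove Barbot's theorem, by the averaging argument used in
\cite{Gh,Ba}.

\begin{theorem}[Barbot]\label{t.barbot}
Every conjugacy between the orbit space actions of two pseudo-Anosov flows
$\Phi_1$ and $\Phi_2$ is induced by an orbital equivalence.
\end{theorem}

\begin{proof}
Identify the two planes and the two groups. The quotient by $G$ of the fibre
product $\wt M_1\times_{\cP}\wt M_2$ is a principal $\RR$-bundle over $M_1$, so
it has a section. This gives a continuous equivariant map
$F:\wt M_1\to\wt M_2$ over the identity of $\cP$. Define a continuous
$G$-invariant function $u$ by
$F(\wt\Phi_1^t(z))=\wt\Phi_2^{u(z,t)}(F(z))$.

Let $C\subset\wt M_1$ be a compact set whose translates cover $\wt M_1$. Only
finitely many translates of $F(C)$ meet $F(C)$, so $F^{-1}(F(C))$ is compact.
By (F1) it is disjoint from $\wt\Phi_1^T(C)$ for some $T>0$. Hence $u(\cdot,T)$
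vanishes nowhere on $C$. By invariance and connectedness, it has constant sign
on $\wt M_1$ and is bounded away from zero. Put
\[
a(z)=\frac1T\int_0^Tu(z,s)\,ds,\qquad F'(z)=\wt\Phi_2^{a(z)}(F(z)).
\]
Then $F'(\wt\Phi_1^t(z))=\wt\Phi_2^{b(t)}(F(z))$, where
$b(t)=\frac1T\int_t^{t+T}u(z,s)\,ds$ has derivative $u(\wt\Phi_1^t(z),T)/T$.
So $F'$ maps each orbit bijectively onto the corresponding orbit, and it
descends to a homeomorphism $M_1\to M_2$. By (F2), the stabilizer of a periodic
point has the same forward generator for both flows. As $F'$ is equivariant,
the sign of $b'$ is positive.
\end{proof}

\subsection{Dehn-Goodman-Fried surgery}
Blow up a periodic orbit of $\Phi$ to a torus $\Sigma$. The stable leaf of the
orbit meets $\Sigma$ in a union $\Lambda$ of parallel essential curves. For
$\sigma\in\pi_1(\Sigma)$, let $i(\sigma,\Lambda)$ be the geometric intersection
number. The \emph{surgery of slope $\sigma$} collapses $\Sigma$ to a circle
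along a fibration by curves of class $\sigma$ transverse to the flow. The next
result goes back to Fried \cite{Fr}; it is proved without transitivity in
\cite{Ia3}.

\begin{theorem}\label{t.surgery}
If $\sigma$ is primitive and $i(\sigma,\Lambda)\geq2$, the surgery of slope
$\sigma$ gives a pseudo-Anosov flow on the Dehn filling of slope $\sigma$. The
core of the filling is a periodic orbit. Outside it, the oriented orbits and
the two foliations are those of $\Phi$.
\end{theorem}

\section{The rectangles of a Markovian family}\label{s.families}

In this section we fix a Markovian family $\cR$, order its rectangles and
define its geometric type.

\subsection{The order on the rectangles}

\begin{lemm}\label{l.order}
\begin{enumerate}
\item $G$ acts freely on $\cR$.
\item If $R\prec S\prec T$, then $R\prec T$ and $R\cap T\subset S$.
\item Each $\cR(Q)$ is non-empty and totally ordered. If $\cR$ is strong, then
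$\cR(Q)$ is ordered like $\ZZ$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) An element $g\neq1$ preserving a rectangle has a fixed point by Brouwer's
theorem, so it has infinite order by (H1). A power of $g$ fixes the corners,
which contradicts (H2).

(2) The strips $R\cap S$ and $S\cap T$ of $S$ cross in a set $W$ that is a
horizontal strip of $R$ and a vertical strip of $T$. This rules out $R=T$ and
$T\prec R$, so $R\prec T$. Now $W$ is a union of stable leaves of $R\cap T$ and
also a union of unstable leaves of $R\cap T$. Hence $W=R\cap T$.

(3) Let $Q$ be a quadrant at $x$. Among finitely many rectangles covering a
neighbourhood of $x$, one meets the interior of $Q$ arbitrarily close to $x$,
and so contains $Q$. The order is total by (M2). If $\cR$ is strong, there is
no least or greatest element by (S1). The elements between $R$ and $T$ contain
$R\cap T$, so by (S2) they include no infinite monotone sequence. They are
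therefore finite in number.
\end{proof}

If $R\prec S$ and no rectangle lies between them, $R$ is a \emph{predecessor}
of $S$ and $S$ is a \emph{successor} of $R$. By Lemma \ref{l.order}(2), this
means that they are consecutive in $\cR(Q)$ for one, or every, quadrant
$Q\subset R\cap S$. A \emph{path} is a sequence of rectangles in which each
term is a predecessor or a successor of the previous one.

\begin{lemm}\label{l.tile}
Suppose that $\cR$ is strong.
\begin{enumerate}
\item The predecessors of a rectangle $R$ tile it by finitely many vertical
strips, and its successors tile it by finitely many horizontal strips.
\item Two overlapping rectangles are joined by a unique monotone path, and all
the terms of this path contain their intersection.
\item The intersection of a bi-infinite monotone path is a single point.
\end{enumerate}
\end{lemm}

\begin{proof}
Each quadrant $Q\subset R$ lies in exactly one predecessor of $R$, the element
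just below $R$ in $\cR(Q)$. So the strips cut out by the predecessors have
disjoint interiors, and each point of $R$ has a neighbourhood in $R$ covered by
at most four of them. Compactness gives (1), the case of successors being
symmetric. The path in (2) is an interval of $\cR(Q)$, for any quadrant $Q$ in
the intersection. Item (3) follows from (S2).
\end{proof}

In particular, the predecessors of $R$ are those $S\prec R$ for which the
strip $S\cap R$ is maximal, which is the definition used in \cite{Ia2}.

\subsection{Markovian families of flows}

\begin{prop}\label{p.strong}
Every Markovian family in the orbit space of a pseudo-Anosov flow is strong.
\end{prop}

\begin{proof}
By (F1) and Lemma \ref{l.order}(1), we can lift the rectangles $R$
equivariantly to discs $\wt R\subset\wt M$ transverse to the flow. By (M1)
these discs form a locally finite family. Consider the pairs $(w,y)$, where
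$w\in\wt R$ for some $R$ and $y$ is on the stable leaf of $R$ through the orbit
of $w$. They form a compact set modulo $G$. Each of them satisfies the open
condition $d(\wt\Phi^t(w),y)<\delta$ at some time $t$, so this time can be
taken bounded. Hence the convergence in (F3) is uniform on these pairs, and
likewise for unstable leaves.

Fix $z\in\wt M$ on an orbit $x$. For $R\ni x$, define $t(R)$ by
$\wt\Phi^{t(R)}(z)\in\wt R$. By local finiteness, $|t(R_k)|\to\infty$ along any
sequence of distinct rectangles containing $x$. If $t(R_k)\to-\infty$, the
orbits in the stable leaf of $R_k$ through $x$ pass uniformly closer and
closer to $z$, so this leaf shrinks to $x$. If $t(R_k)\to+\infty$, the unstable
leaf shrinks to $x$. Thus no open set lies in infinitely many rectangles. This
proves (S2), since a nested intersection of strips is a leaf or a strip.

Let $C\subset\wt M$ be a compact set whose translates cover $\wt M$. Finitely
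many rectangles cover a neighbourhood of its projection to $\cP$. So there is
$T>0$ with the following property, first for $w\in C$ and then, by invariance,
for all $w\in\wt M$: each quadrant at the orbit of $w$ lies in a rectangle $R$
such that $\wt R$ meets $\wt\Phi^{[-T,T]}(w)$. Therefore, for a quadrant $Q$ at
$x$, the function $t$ is unbounded above and below on $\cR(Q)$. Let
$R,S\in\cR(Q)$. If $t(S)$ is negative enough, the stable leaf of $S$ through $x$
does not contain that of $R$, so $S\prec R$. Similarly $R\prec S$ if $t(S)$ is
large enough. This proves (S1).
\end{proof}

From now on all families are strong.

\subsection{Geometric types}
Number the orbits of rectangles from $1$ to $n$, and call the number of the
orbit of $R$ its \emph{type}. Orient the two foliations in one rectangle of
each type, compatibly with the orientation of $\cP$, and transport these
orientations by $G$. Number the $h_i$ successors of a rectangle of type $i$
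from bottom to top, and its $v_i$ predecessors from left to right.

\begin{defi}\label{d.type}
Let $R$ and $S$ have types $i$ and $j$. Suppose that $S$ is the $k$-th
successor of $R$ and that $R$ is the $l$-th predecessor of $S$. Put
$\phi(i,k)=(j,l)$. Put $u(i,k)=1$ if the orientations of $R$ and $S$ agree on
$R\cap S$, and $u(i,k)=-1$ if both are reversed. The \emph{geometric type} of
$\cR$ is $(n,(h_i),(v_i),\phi,u)$.
\end{defi}

The map $\phi$ is a well defined bijection, because the pairs $(i,k)$ and the
pairs $(j,l)$ both list the orbits of pairs $(R,S)$ as above. One can change
the choices by renumbering the types, by reversing both orientations in the
rectangles of one type, or by reversing the orientation of $\cP$ together with
all the stable orientations. Two geometric types are \emph{equivalent} if they
differ by such changes. When two families have equivalent geometric types, we
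always make the choices so that the geometric types are \emph{equal}.

The \emph{label} of a path lists the types of its terms and, for each step,
the number of the successor or predecessor taken. A path is determined by its
label and its first term, and $G$ preserves labels. Suppose that two families
have equal geometric types, and that $R$ in the first and $R'$ in the second
have the same type. Then each path starting at $R$ has a unique counterpart
starting at $R'$ with the same label. Corresponding steps have the same sign
$u$, and the reversed paths also have equal labels.

\section{Boundary points and the plane up to surgeries}\label{s.boundary}

We now look at the points that are interior to no rectangle, and remove those
that are periodic.

\subsection{Boundary points}

\begin{defi}\label{d.boundary}
A \emph{boundary periodic point} is a periodic point that is interior to no
rectangle. We denote the set of these points by $\Gamma$ and put
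$X=\cP-\Gamma$. For a flow, the corresponding periodic orbits are the
\emph{boundary periodic orbits}.
\end{defi}

By (H2), each side of a rectangle contains at most one point of $\Gamma$. So
$\Gamma$ is closed and discrete by (M3), and consists of finitely many orbits
by (M1).

\begin{lemm}\label{l.cross}
Two adjacent quadrants at a non-periodic point $x$ lie in a common rectangle.
\end{lemm}

\begin{proof}
By symmetry, assume that the quadrants $Q$ and $Q'$ meet along a stable
segment. Take $R_0\succ R_1\succ\cdots$ in $\cR(Q)$. If no $R_k$ contains $Q'$,
then $x$ lies on a stable side $s_k$ of each $R_k$. The segments $s_k$
decrease to $x$ by (S2). By (M1), after passing to a subsequence, there are
$g_k\neq1$ with $g_k(s_k)=s_{k+1}\subset s_k$. So each $s_k$ contains a
periodic point. By (H2) it is the same point for all $k$. Hence it is $x$,
a contradiction.
\end{proof}

\subsection{The bifoliated plane up to surgeries}
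Let $\pi:\wt X\to X$ be the universal cover, $K$ its deck group, and $\ov G$
the group of all lifts of elements of $G$. Thus $\ov G/K=G$.

For each $\gamma\in\Gamma$ and each component of the preimage of a small
punctured disc around $\gamma$, add to $\wt X$ a point $\ov\gamma$ above
$\gamma$. The quadrants at $\gamma$ lift to a sequence of quadrants at
$\ov\gamma$ indexed by $\ZZ$, and the separatrices of $\gamma$ lift to leaves
ending at $\ov\gamma$. A neighbourhood of $\ov\gamma$ is a set containing a
neighbourhood of $\ov\gamma$ in each of these quadrants. The resulting space
$\ov\cP=\wt X\cup\ov\Gamma$, with its foliations and its action of $\ov G$, is
the \emph{bifoliated plane up to surgeries} of \cite[\S6]{Ia2}. A rectangle
meets $\Gamma$ only in its boundary, so it lifts homeomorphically to $\ov\cP$.
We require conjugacies between such spaces to match the sets $\ov\Gamma$.

The stabilizer of $\ov\gamma$ in $K$ is infinite cyclic, and we call its two
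generators the \emph{meridians} at $\ov\gamma$. Since filling the punctures of
$X$ gives a plane, $K$ is generated by the meridians at the points of
$\ov\Gamma$.

\section{From a conjugacy to surgeries}

In this section we prove the implication of \cite[Theorem C]{Ia2} that is
needed for Theorem B.

Let $\Gamma^M$ be a finite set of periodic orbits of $\Phi$. Let $\Gamma$ be
its lift to $\cP$, which is closed and discrete, and define $X$, $K$, $\ov G$
and $\ov\cP$ from $\Gamma$ as above. Put $N=M-\Gamma^M$. By (F1), the preimage
of $N$ in $\wt M$ is $X\times\RR$, so the universal cover of $N$ is
$\wt X\times\RR$. Thus $\wt X$ is the orbit space of the flow on $N$, and
\[
\ov G=\pi_1(N),\qquad K=\ker\big(\pi_1(N)\to\pi_1(M)\big).
\]
Blow up an orbit of $\Gamma^M$ to a torus $\Sigma$. A small loop around this
orbit in a transverse disc projects to a loop around a puncture of $X$. So the
lifts of $\Sigma$ to the universal cover correspond to the points $\ov\gamma$
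above the orbit, and the stabilizer of $\ov\gamma$ is $\pi_1(\Sigma)$. The
stable leaves ending at $\ov\gamma$ correspond to the lines that lift
$\Lambda$. It follows that \emph{if $\langle\sigma\rangle\subset\pi_1(\Sigma)$
has a finite number $p$ of orbits on these leaves, then $i(\sigma,\Lambda)=p$}.
A meridian is primitive in $\pi_1(\Sigma)$, and for it $p\geq2$ is the number
of prongs of the orbit.

\begin{thmC}
For $i=1,2$, let $\Gamma_i^M$ be a finite set of periodic orbits of a
pseudo-Anosov flow $\Phi_i$ on a closed orientable 3-manifold. Suppose that
there is a conjugacy $h:\ov\cP_1\to\ov\cP_2$. Then surgeries along $\Gamma_2^M$
turn $\Phi_2$ into a flow that is orbitally equivalent to $\Phi_1$, by an
equivalence taking the cores to $\Gamma_1^M$.
\end{thmC}

\begin{proof}
Put $\alpha(g)=hgh^{-1}$. The map $h$ induces a bijection
$\Gamma_1^M\to\Gamma_2^M$. For each orbit of $\Gamma_1^M$, choose a point
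$\ov\gamma$ above it and a meridian $m$ at $\ov\gamma$. Then $\sigma=\alpha(m)$
is primitive in the stabilizer of $h(\ov\gamma)$. Counting orbits of stable
leaves gives $i(\sigma,\Lambda)\geq2$. By Theorem \ref{t.surgery}, the
surgeries with these slopes turn $\Phi_2$ into a pseudo-Anosov flow $\Phi_3$.
Let $\Gamma_3^M$ be the set of cores.

The flows $\Phi_2$ and $\Phi_3$ agree outside $\Gamma_2^M$ and $\Gamma_3^M$, so
$\wt X_3=\wt X_2$ and $\ov G_3=\ov G_2$. By van Kampen's theorem, $K_3$ is the
normal closure of the slopes $\sigma$, while $K_1$ is that of the meridians
$m$. Hence $\alpha(K_1)=K_3$, and $h$ descends to a conjugacy $X_1\to X_3$.

The sets $\Gamma_1$ and $\Gamma_3$ are both empty or both infinite, because a
cyclic subgroup has infinite index in the fundamental group of a closed
aspherical 3-manifold. In the second case, the punctures are exactly the
isolated ends of $X_1$ and $X_3$. So our map extends to a conjugacy
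$\cP_1\to\cP_3$ taking $\Gamma_1$ to $\Gamma_3$. Theorem \ref{t.barbot}
finishes the proof.
\end{proof}

\section{Markovian families as atlases}\label{s.atlas}

From now on, $\cR_1$ and $\cR_2$ are strong Markovian families with equal
geometric types, for actions of $G_1$ on $\cP_1$ and of $G_2$ on $\cP_2$. We
will model $X_1$ locally on $X_2$. The same constructions apply with the two
families exchanged, and to one family compared with itself.

\subsection{Charts}

\begin{lemm}\label{l.chart}
Let $R\in\cR_1$ and $R'\in\cR_2$ have the same type. There is a unique
homeomorphism $f:R\to R'$ such that
\begin{equation}\label{e.chart}
f\Big(\bigcap_{m\in\ZZ}T_m\Big)=\bigcap_{m\in\ZZ}T'_m
\end{equation}
whenever $(T_m)$ and $(T'_m)$ are bi-infinite increasing paths with the same
label, $T_0=R$ and $T'_0=R'$. It preserves each of the two foliations.
\end{lemm}

\begin{proof}
Let $I$ and $I'$ be the intervals of unstable leaves of $R$ and $R'$. For each
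$m$, the last terms $T$ of the decreasing paths of length $m$ from $R$ cut $I$
into finitely many intervals, corresponding to the strips $R\cap T$. The
interval of $T$ is subdivided by the predecessors of $T$. They appear in the
order of their numbers or in the reverse order, according to the product of
the signs $u$ along the path. So the order and the nesting of all these
intervals depend only on the labels. This gives an increasing bijection from
their endpoints in $I$ to the corresponding endpoints in $I'$. Both sets are
dense by (S2), so the bijection extends to a homeomorphism $I\to I'$.

Increasing paths give in the same way a homeomorphism between the intervals of
stable leaves. The product $f$ of the two maps sends each strip to the strip
with the same label, so it satisfies \eqref{e.chart}. It is unique because
each point of $R$ is the intersection of a path $\cR(Q)$ with $Q\subset R$.
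\end{proof}

We call $f$ a \emph{chart} on $R$. By uniqueness, inverses and composites of
charts are charts, and the charts from a family to itself are the restrictions
of the elements of its group. In particular, the charts on $R$ are the maps
$gf$ with $g\in G_2$.

\begin{lemm}\label{l.extend}
Let $f$ be a chart on $R$.
\begin{enumerate}
\item If $S$ overlaps $R$, there is a unique chart $f'$ on $S$ that agrees with
$f$ on $R\cap S$. If $(R,S)$ is a path, then $(f(R),f'(S))$ is a path with the
same label.
\item A point $x\in R$ is periodic if and only if $f(x)$ is, and
$x\in\Gamma_1$ if and only if $f(x)\in\Gamma_2$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Uniqueness follows from (H2). Suppose that $(R,S)$ is a path. Let
$(f(R),S')$ be the path with the same label, and let $f'$ be the chart
$S\to S'$. Each point of $R\cap S$ is the intersection of a bi-infinite
increasing path through both $R$ and $S$. So \eqref{e.chart} gives the same
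value for $f$ and $f'$ at this point. In general, follow the monotone path
from $R$ to $S$, whose terms all contain $R\cap S$.

(2) Since $f^{-1}$ is a chart, it suffices to show that $f$ preserves two
properties: being interior to some rectangle, and being periodic. If $x$ is
interior to $S$, then $S$ overlaps $R$, and $f(x)$ is interior to $f'(S)$ by
(1). If $x$ is periodic, (H1) gives $g\neq1$ fixing $x$ and all its quadrants.
Then $g^{-1}R$ overlaps $R$, and $fg$ is a chart on $g^{-1}R$. By (1), there is
$g'\in G_2$ with $fg=g'f$ on $R\cap g^{-1}R$. The element $g'$ fixes $f(x)$. It
is non-trivial, since otherwise $g$ would fix $R\cap g^{-1}R$ pointwise.
\end{proof}

\subsection{Admissible maps}

\begin{defi}
A map from an open set $U\subset X_1$ to $X_2$ is \emph{admissible} if it
agrees with some chart on each quadrant at each point of $U$.
\end{defi}

By Lemma \ref{l.extend}(1), this chart can be taken on any rectangle that
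contains the quadrant. Admissible maps are continuous. Since charts send
quadrants to quadrants, composites of admissible maps are admissible. The
following proposition is the central step of the paper.

\begin{prop}\label{p.local}
Let $x\in X_1$.
\begin{enumerate}
\item There is an admissible map on a neighbourhood of $x$.
\item If $f$ and $f'$ are admissible near $x$, then $f'=gf$ near $x$ for a
unique $g\in G_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $x$ is interior to a rectangle, take a chart on that rectangle.
Otherwise $x$ is not periodic, because $x\notin\Gamma_1$. Let $Q_1,\dots,Q_m$
be its quadrants in cyclic order, with indices modulo $m$. By Lemma
\ref{l.cross}, choose rectangles $T_j\supset Q_j\cup Q_{j+1}$, with $T_m=T_0$.
Start with a chart $f_0$ on $T_0$. For $j=1,\dots,m$, let $f_j$ be the chart on
$T_j$ that agrees with $f_{j-1}$ on $T_{j-1}\cap T_j\supset Q_j$.

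Both $f_0$ and $f_m$ are charts on $T_0$, so $f_m=gf_0$ for some $g\in G_2$.
All the $f_j$ agree at $x$, so $g$ fixes $f_0(x)$. This point is not periodic,
by Lemma \ref{l.extend}(2). Hence $g=1$, and the restrictions $f_j|_{Q_j}$ fit
together into a map near $x$. It takes values in $X_2$ by Lemma
\ref{l.extend}(2). It is admissible, since each quadrant at a nearby point lies
in one of the sectors $Q_j$.

(2) On each quadrant $Q$ at $x$, the two maps agree with charts on the same
rectangle. So $f'=g_Qf$ on $Q$ for some $g_Q\in G_2$. If $Q$ and $Q'$ are
adjacent, $g_Q^{-1}g_{Q'}$ fixes the leaf segment $f(Q\cap Q')$ pointwise, so
$g_Q=g_{Q'}$ by (H2). Uniqueness follows from (H2) in the same way.
\end{proof}

\section{Proof of Theorem B}\label{s.B}

We first prove the version for actions.

\begin{thmBp}
If two strong Markovian families have equivalent geometric types, there is a
conjugacy $h:\ov\cP_1\to\ov\cP_2$ between the actions of $\ov G_1$ and
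$\ov G_2$. Moreover, the restriction of $h$ to each lifted rectangle is a lift
of a chart.
\end{thmBp}

\begin{proof}
Call a continuous map between the covers $\wt X_i$ admissible if it is locally
a lift of an admissible map.

\smallskip
\emph{The developing map.} Suppose that $f$ is admissible on $U\subset X_1$. By
Proposition \ref{p.local}(2), the admissible germs at the points of $U$ form
disjoint sheets $gf$, $g\in G_2$. Together with Proposition \ref{p.local}(1),
this shows that the admissible germs form a covering space of $X_1$. The
projection $\wt X_1\to X_1$ lifts to this covering space. Evaluating the germs
gives a map $\wt X_1\to X_2$, which lifts to an admissible map
$h:\wt X_1\to\wt X_2$. In the same way we get an admissible map
$h':\wt X_2\to\wt X_1$.

\smallskip
\emph{It conjugates the groups.} Compare $\cR_i$ with itself. The identity of
$X_i$ is admissible. By Proposition \ref{p.local}(2), an admissible map
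$\wt X_i\to\wt X_i$ is locally a lift of an element of $G_i$, and this element
is constant by connectedness. So the admissible maps $\wt X_i\to\wt X_i$ are
exactly the elements of $\ov G_i$. In particular $h'h\in\ov G_1$ and
$hh'\in\ov G_2$. Hence $h$ is a homeomorphism, and its inverse $(h'h)^{-1}h'$
is admissible. Conjugation by $h$ or by $h^{-1}$ therefore preserves
admissibility, which gives $h\ov G_1h^{-1}=\ov G_2$.

\smallskip
\emph{It extends to $\ov\Gamma_1$.} Let $\ov R$ be a lift of a rectangle $R$
and let $f$ be a chart on $R$. In the interior of $\ov R$ we have
$\pi h=gf\pi$, where $g\in G_2$ is locally constant and hence constant. So $h$
agrees on $\ov R-\ov\Gamma_1$ with a lift of the chart $gf$. This lift is a
homeomorphism from $\ov R$ onto a lifted rectangle, and it sends
$\ov R\cap\ov\Gamma_1$ into $\ov\Gamma_2$. Two lifted rectangles containing
equal or adjacent quadrants at $\ov\gamma\in\ov\Gamma_1$ share a segment ending
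at $\ov\gamma$, so they give the same value at $\ov\gamma$. This extends $h$ to
$\ov\cP_1$. The extension sends each quadrant at $\ov\gamma$ homeomorphically
to a quadrant at $h(\ov\gamma)$, so it is continuous. The same applies to
$h^{-1}$. Finally, $h$ preserves the foliations because the charts do.
\end{proof}

\begin{proof}[Proof of Theorem B]
The two families are strong by Proposition \ref{p.strong}. Apply Theorem B$'$
and then Theorem C. The orbital equivalence obtained restricts to a
homeomorphism $M_1-\Gamma_1^M\to M_2-\Gamma_2^M$.
\end{proof}

\section{Cycles and the proof of Theorem E}\label{s.E}

To pass from $\ov\cP$ back to $\cP$, we need to recognize the meridians. This
is what cycles do.

\begin{defi}\label{d.cycle}
Let $\gamma\in\Gamma$, and let $Q_0,\dots,Q_{2p}=Q_0$ be its quadrants in one
of the two cyclic orders. Choose rectangles $L_j\supset Q_j$, with
$L_{2p}=L_0$. Let $l_j\subset L_j\cap L_{j+1}$ be a segment, starting at
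$\gamma$, of the separatrix between $Q_j$ and $Q_{j+1}$. Choose a rectangle
$r_j$ whose interior meets $l_j$; it exists by (H2) and Lemma \ref{l.cross}.
Consecutive terms of
\[
L_0,\ r_0,\ L_1,\ r_1,\ \dots,\ r_{2p-1},\ L_{2p}
\]
overlap. Joining them by monotone paths gives a closed path, called a
\emph{cycle} around $\gamma$.

A \emph{geometric type with cycles} of $\cR$ is its geometric type together
with a finite set of labels of cycles, which includes the label of a cycle
around each point of $\Gamma$. Equivalence is defined by changing the choices,
as for geometric types.
\end{defi}

In \cite[\S11]{Ia2}, a canonical set of cycles is singled out by extremal
conditions on the $L_j$ and the $r_j$. Those cycles have the form above, with
$r_j=L_j$ when $L_j=L_{j+1}$. Our proof applies to them and to any other
choice.

\begin{lemm}\label{l.cycle}
Let $\ov\gamma\in\ov\Gamma$ lie above $\gamma$. Every cycle around $\gamma$
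lifts to a sequence of lifted rectangles, each overlapping the next, that goes
from some $\ov L_0$ to $m\ov L_0$, where $m$ is a meridian at $\ov\gamma$.
\end{lemm}

\begin{proof}
Lift $Q_0,\dots,Q_{2p}$ to consecutive quadrants at $\ov\gamma$, and let
$\ov L_j$ be the lift of $L_j$ containing the $j$-th one. Then
$\ov L_{2p}=m\ov L_0$ for a meridian $m$. Take a point $y_j\in l_j$ interior to
$r_j$, and let $\ov y_j\in\ov L_j\cap\ov L_{j+1}$ be its lift. By Lemma
\ref{l.tile}(2), all the terms of the cycle from $L_j$ to $L_{j+1}$ contain
$y_j$. Lift them through $\ov y_j$.
\end{proof}

\begin{thmEp}
If two strong Markovian families have equivalent geometric types with cycles,
there is a conjugacy $\cP_1\to\cP_2$ between the actions of $G_1$ and $G_2$.
\end{thmEp}

\begin{proof}
Make the choices so that the geometric types with cycles are equal. Let $h$ be
given by Theorem B$'$, and put $\alpha(g)=hgh^{-1}$. Fix
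$\ov\gamma\in\ov\Gamma_1$. Take a cycle around its projection whose label is in
the common set, and lift it as in Lemma \ref{l.cycle}. Apply $h$ to this lift
and project to $\cP_2$. By Lemma \ref{l.extend}(1), we get a path with the same
label. It is therefore a translate of a cycle of $\cR_2$, and so it is closed.
This means that $h(\ov L_0)$ and $\alpha(m)h(\ov L_0)$ project to the same
rectangle. As $G_2$ acts freely on $\cR_2$, we get $\alpha(m)\in K_2$.

The meridians generate $K_1$, so $\alpha(K_1)\subset K_2$. The same argument
for $h^{-1}$ gives equality. Hence $h$ descends to a bijection from
$\cP_1=\ov\cP_1/K_1$ to $\cP_2=\ov\cP_2/K_2$ that conjugates $G_1$ to $G_2$.
This bijection and its inverse restrict to a chart on each rectangle. So they
are continuous by (M3), and they preserve the foliations.
\end{proof}

\begin{proof}[Proof of Theorem E]
Combine Proposition \ref{p.strong}, Theorem E$'$ and Theorem \ref{t.barbot}.
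\end{proof}

\end{document}
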